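\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dx}{\,\de x}
\newcommand{\ddt}{\frac{\de}{\de t}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bg}{\mathbf{g}}
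\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}

\title{\textbf{Global regularity for the viscous Cahn--Hilliard equation\\ with degenerate mobility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the viscous Cahn--Hilliard equation with a mobility that vanishes linearly at the pure phases, for a class of potentials containing the logarithmic, the polynomial and the deep-quench ones.
Weak solutions were constructed by Elliott and Garcke in 1996, but, to our knowledge, even their continuity has remained open in more than one space dimension.
We prove that, for every positive viscosity and in every dimension, each weak solution belongs to $W^{2,1}_p$ for all finite $p$ and all positive times, with bounds independent of the initial datum.
Its gradient is Lipschitz continuous in space up to a logarithmic factor, also across the boundary of the pure phases, while $\Cc^2$ regularity is false in general.
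The proof splits the system into a heat equation and a degenerate elliptic equation, and rests on a sublinear estimate for the latter.
We then deduce the energy identity for all weak solutions, uniqueness up to the first contact with a pure phase, the existence of a global attractor and, for singular potentials, eventual separation.
\end{abstract}

\section{Introduction}

Phase-field models describe a mixture of two constituents through an order parameter $\phi$, which equals $\pm1$ in the pure phases and varies across a thin interface. In alloys, polymer blends and growing tissues, interdiffusion takes place only where both constituents are present. This leads to Cahn--Hilliard equations \cite{CH} whose mobility vanishes at $\phi=\pm1$, see \cite{CENC,EG}. In this paper we consider the viscous form of such an equation:
\begin{alignat}{2}
	&\partial_t\phi=\dive(m(\phi)\nabla\mu) &&\text{in }\Omega\times(0,\infty),\label{eq:phi}\\
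	&\mu=\tau\partial_t\phi+AF'(\phi)-B\Delta\phi\qquad &&\text{in }\Omega\times(0,\infty),\label{eq:mu}
\end{alignat}
where $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\n$. The boundary and initial conditions are
\begin{alignat}{2}
	&m(\phi)\partial_\n\mu=\partial_\n\phi=0\qquad &&\text{on }\partial\Omega\times(0,\infty),\label{bc}\\
	&\phi(0)=\phi_0 &&\text{in }\Omega.\label{ic}
\end{alignat}

Let us describe the ingredients. The term $\tau\partial_t\phi$, with $\tau>0$, accounts for internal friction \cite{NC,Gurtin}. The rest of the chemical potential $\mu$ is the first variation of the free energy
\[
\mathcal E(\phi)=\int_\Omega \frac B2\abs{\nabla\phi}^2+AF(\phi)\dx,
\]
where $A,B>0$ determine the thickness of the interface. The reference mobility is $m(s)=1-s^2$, and the usual potentials on $[-1,1]$ are
\begin{align*}
	F_{\log}(s)&=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]+\frac{\theta_0}2(1-s^2),\qquad 0<\theta<\theta_0,\\
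	F_{\rm dq}(s)&=\frac{\theta_0}2(1-s^2),\qquad\qquad F_{\rm pol}(s)=\frac14(1-s^2)^2.
\end{align*}
The second one is the deep-quench limit $\theta\to0$ of the first. In all three cases $mF''$ is bounded.

For mobilities bounded away from zero there is a substantial theory, see for instance \cite{MZ,S07,CGGG,GOW}. In the degenerate case, Elliott and Garcke \cite{EG} constructed global weak solutions with $\abs\phi\le1$, with and without viscosity. Other constructions are given in \cite{LMS,DD} for $\tau=0$ and in \cite{Luong} for $\tau>0$. In one dimension the energy bounds already give H\"older continuity \cite{BF,Yin}. For $N\ge2$ the known regularity, which for $\tau>0$ is $\phi\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$, does not imply that $\phi$ is continuous. The question of which singularities can occur as $\abs\phi\to1$ goes back to \cite{EG}. The recent paper \cite{CGR}, on the equation without viscosity, still lists propagation of regularity, uniqueness and long-time behaviour as open; see also \cite{CGGGR} for a relaxed model.

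The closest earlier result for $\tau>0$ is due to Schimperna and Zelik \cite{SZ}. They obtain regularity when the potential has a sufficiently strong singularity of power type, which keeps the solution away from the points where the mobility vanishes. None of the three potentials above is of this kind. Moreover, no argument based on separation can cover all of them, since for $F_{\rm dq}$ there are solutions that coincide with a pure phase on an open set.

The main contribution of this paper is to solve the regularity problem for \eqref{eq:phi}--\eqref{ic} with linearly degenerate mobility. In Theorem \ref{thm:reg} we show that, for every $\tau>0$ and every $N\ge1$, \emph{every} weak solution satisfies
\[
\partial_t\phi,\ D^2\phi\in L^p(\Omega\times(t,t+1))\qquad\text{for all }p<\infty\text{ and all }t>0,
\]
and that $\nabla\phi$ has modulus of continuity $d\abs{\log d}^3$ with respect to the parabolic distance $d$. The bounds hold up to $\partial\Omega$, are uniform for $t\ge t_0>0$ and do not depend on the initial datum. We assume no relation among the parameters and no energy inequality. In particular, a solution can meet a pure phase only with zero slope, at every point and every positive time. The modulus is optimal up to the logarithm, see Remark \ref{rmk:sharp}.

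Our starting point is the use of viscosity made by Fornoni \cite{Fornoni} for a non-local tumour growth model with constant mobilities. There, following Scarpa and Signori \cite{SS}, the relation defining $\mu$ is treated as an evolution equation for $\phi$, so that bounds on $\mu$ turn into regularity of $\phi$. In addition, eliminating $\partial_t\phi$ gives a coercive elliptic problem for $\mu$, which is used in \cite[Remark 3.4]{Fornoni} at the initial time. For constant mobility, related second-order formulations appear already in \cite{NCP,MZ}. We apply this splitting at almost every time to the unknown $\nu=\mu-AF'(\phi)$, because $\mu$ itself need not be defined. Formally,
\begin{equation}\label{split}
	\tau\partial_t\phi-B\Delta\phi=\nu,\qquad
	\nu-\tau\dive(m(\phi)\nabla\nu)=\dive(\ell(\phi)\nabla\phi),\qquad \ell:=\tau AmF''-B.
\end{equation}
The elliptic operator degenerates, so the standard regularity theory is not available. The new observation is that the zero-order term still gives
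\begin{equation}\label{idea}
	\norm{\nu}_{L^{2r}(\Omega)}^2\le Cr\,\norm[\bigg]{\frac{\abs{\nabla\phi}^2}{m(\phi)}}_{L^r(\Omega)}\le Cr\,\norm{D^2\phi}_{L^r(\Omega)}.
\end{equation}
The second step is a form of the inequality of Lions and Villani \cite{LV} for square roots. Estimate \eqref{idea} doubles the exponent and is sublinear, so it can be iterated with maximal regularity for the heat equation.

The result has definite limits. Our constants blow up as $\tau\to0$, so we prove nothing about the equation without viscosity. We do not treat mobilities vanishing faster than linearly, we do not decide whether $D^2\phi$ is bounded, and we obtain uniqueness only until the solution first reaches a pure phase.

The paper is organised as follows. Section \ref{sec:prelim} contains the notation, the hypotheses and the existence of weak solutions. Section \ref{sec:reg} is devoted to the regularity theorem. In Section \ref{sec:appl} we apply it to the energy identity, to uniqueness and to the long-time behaviour.

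\section{Preliminaries and weak solutions}\label{sec:prelim}

Throughout, $\Omega\subset\R^N$, $N\ge1$, is open, bounded and connected, with $\Cc^\infty$ boundary. We write $Q_{a,b}=\Omega\times(a,b)$, $Q_T=Q_{0,T}$ and
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{f\in H^2(\Omega)\mid\partial_\n f=0\text{ on }\partial\Omega\}.
\]
The scalar product of $H$ is $(\cdot,\cdot)$ and the norm of $L^p(\Omega)$ is $\norm\cdot_p$. Elliptic regularity gives $\norm{D^2f}_2\le C\norm{\Delta f}_2$ for $f\in W$. The norm of $f$ in $W^{2,1}_p(Q_{a,b})$ is the sum of the $L^p(Q_{a,b})$-norms of $f$, $\nabla f$, $D^2f$ and $f_t$.

We will use three classical results.
\begin{itemize}
	\item \emph{Gagliardo--Nirenberg inequality}. If $2\le r<\infty$ and $f\in W^{2,r}(\Omega)\cap L^\infty(\Omega)$, then
	\begin{equation}\label{GN}
		\norm{\nabla f}_{2r}^2\le C_r\norm f_\infty\norm f_{W^{2,r}(\Omega)}.
	\end{equation}
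	\item \emph{Maximal regularity}. Let $b-a\le2$ and $2\le p<\infty$. If $f\in H^1(a,b;H)\cap L^2(a,b;W)$, $f(a)=0$ and $\tau f_t-B\Delta f\in L^p(Q_{a,b})$, then $f\in W^{2,1}_p(Q_{a,b})$ and
	\begin{equation}\label{maxreg}
		\norm f_{W^{2,1}_p(Q_{a,b})}\le Cp\,\norm{\tau f_t-B\Delta f}_{L^p(Q_{a,b})},
	\end{equation}
	with $C$ depending only on $\Omega$, $\tau$ and $B$. For fixed $p$, see \cite[Chapter IV, \S9]{LSU}. The linear growth in $p$ is the usual one for singular integrals. Indeed, by the Gaussian bounds on the derivatives of the Green function \cite{EI}, the map $\tau f_t-B\Delta f\mapsto D^2f$ is a Calder\'on--Zygmund operator for the parabolic distance. Its adjoint is then of weak type $(1,1)$ by \cite[Chapter III]{CW}, and Marcinkiewicz interpolation gives the factor $p$. This growth rate is needed only for the explicit powers of $p$ and of the logarithm in Theorem \ref{thm:reg}.
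	\item \emph{Parabolic Morrey inequality}. Let $p\ge2(N+2)$. Functions in $W^{2,1}_p(Q_{a,a+1})$ and their gradients are continuous on $\overline{Q_{a,a+1}}$ and bounded in terms of the norm. Moreover, there are $d_0\in(0,1)$ and $C$, depending only on $\Omega$, such that
	\begin{equation}\label{morrey}
		\osc_{P}\nabla f\le Cd^{1-\frac{N+2}p}\big(\norm{f_t}_{L^p(P)}+\norm{D^2f}_{L^p(P)}\big)
	\end{equation}
	on every cylinder $P=(\Omega\cap B_d(x))\times(t,t+d^2)$ with $x\in\Ob$ and $d\le d_0$. For $p=2(N+2)$ this is \cite[Chapter II, Lemma 3.3]{LSU}, after rescaling and subtracting an affine function of $x$. Larger values of $p$ follow by H\"older's inequality.
\end{itemize}

Our hypotheses on the data are the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
	\item\label{A1} $A,B,\tau>0$.
	\item\label{A2} $m\in\Cc^1([-1,1])$ and $c_1(1-s^2)\le m(s)\le c_2(1-s^2)$ on $[-1,1]$, for some $c_1,c_2>0$.
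	\item\label{A3} $F\in\Cc^2((-1,1))$, $F''\ge-c_3$ for some $c_3\ge0$, and $\lambda:=mF''$ extends continuously to $[-1,1]$.
	\item\label{A4} $\phi_0\in V$ and $\abs{\phi_0}\le1$ a.e.\ in $\Omega$.
\end{enumerate}
As in \eqref{split}, we set $\ell=\tau A\lambda-B$, and we call $\ell_\infty=\max_{[-1,1]}\abs\ell$.

\begin{remark}
	With $m(s)=1-s^2$, hypothesis \ref{A3} holds for $F_{\log}$, $F_{\rm dq}$ and $F_{\rm pol}$. In general \ref{A2}--\ref{A3} give $\abs{F''(s)}\le C/(1-s^2)$, so $F$ extends continuously to $[-1,1]$ and $\mathcal E(\phi_0)$ is finite. The initial datum may equal $\pm1$ on sets of positive measure. The lower bound on $F''$ is used only to construct solutions.
\end{remark}

We adopt the notion of solution of \cite{EG}, in which the flux $m(\phi)\nabla\mu$ is replaced by a vector field $\bJ$.

\begin{definition}\label{def:weak}
	A \emph{weak solution} to \eqref{eq:phi}--\eqref{ic} is a pair $(\phi,\bJ)$ such that, for every $T>0$,
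	\[
	\phi\in H^1(0,T;H)\cap L^2(0,T;W),\qquad\abs\phi\le1\text{ a.e.},\qquad\phi(0)=\phi_0,\qquad\bJ\in L^2(Q_T)^N,
	\]
	and such that, with
	\begin{equation}\label{heat}
		\nu:=\tau\phi_t-B\Delta\phi,
	\end{equation}
	the following identities hold for a.e.\ $t>0$:
	\begin{alignat}{2}
		&(\phi_t,\zeta)+(\bJ,\nabla\zeta)=0&&\forall\zeta\in V,\label{weak1}\\
		&(\bJ,\eta)=-\big(\nu,\dive(m(\phi)\eta)\big)+A(\lambda(\phi)\nabla\phi,\eta)\qquad&&\forall\eta\in\Cc^\infty_c(\Omega)^N.\label{weak2}
	\end{alignat}
\end{definition}

Since \eqref{weak2} determines $\bJ$, we also call $\phi$ alone a weak solution. Note that $\phi\in\Cc^0([0,\infty);V)$ and that its mean value is constant. Combining \eqref{heat} and \eqref{weak1}, we find the weak form of the elliptic equation in \eqref{split}:
\begin{equation}\label{elliptic}
	(\nu,\zeta)+(\tau\bJ-B\nabla\phi,\nabla\zeta)=0\qquad\forall\zeta\in V.
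\end{equation}

\begin{theorem}[Elliott--Garcke]\label{thm:ex}
	Under \ref{A1}--\ref{A4}, there exists a weak solution to \eqref{eq:phi}--\eqref{ic}.
\end{theorem}

\begin{proof}
	We recall the argument of \cite{EG}, as our hypotheses are phrased differently. Extend $m$ and $\lambda$ to $\R$ by their values at $\pm1$. For $\delta\in(0,1)$ let $m_\delta=m+\delta$, and define $F_\delta$, $G_\delta$ by $F_\delta''=\lambda/m_\delta$ and $G_\delta''=1/m_\delta$, both vanishing at $0$ with their first derivatives. Then $F_\delta''\ge-c_3$, and $F_\delta$, $G_\delta$ are bounded on $[-1,1]$ uniformly in $\delta$.

	Since $m_\delta$ is non-degenerate and $F_\delta'$ is Lipschitz, the Faedo--Galerkin method gives a global solution of the problem with $(m_\delta,F_\delta)$ in place of $(m,F)$. It satisfies the energy inequality, with $\phi_\delta\in H^1(0,T;H)\cap L^2(0,T;W)$ and $\mu_\delta\in L^2(0,T;V)$. Testing the two equations by $G_\delta'(\phi_\delta)$ and $-\Delta\phi_\delta$, we get
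	\[
	\ddt\Big(\int_\Omega G_\delta(\phi_\delta)\dx+\frac\tau2\norm{\nabla\phi_\delta}_2^2\Big)+B\norm{\Delta\phi_\delta}_2^2\le Ac_3\norm{\nabla\phi_\delta}_2^2.
	\]
	By Gronwall's lemma, $\phi_\delta$ is bounded in $L^\infty(0,T;V)\cap L^2(0,T;W)$ and
	\[
	\norm{(\abs{\phi_\delta}-1)_+}_2^2\le2\delta\int_\Omega G_\delta(\phi_\delta)\dx\le C\delta.
	\]
	The energy inequality then bounds $\partial_t\phi_\delta$ and $\bJ_\delta=m_\delta(\phi_\delta)\nabla\mu_\delta$ in $L^2(Q_T)$. Along a subsequence, for every $T$, we have weak convergence in these spaces and $\phi_\delta\to\phi$ in $L^2(0,T;V)$ and a.e., with $\abs\phi\le1$. As $\nabla\phi=0$ a.e.\ on $\{\abs\phi=1\}$, also $\nabla m_\delta(\phi_\delta)\to\nabla m(\phi)$ in $L^2(Q_T)$. The pair $(\phi_\delta,\bJ_\delta)$ satisfies \eqref{weak1}--\eqref{weak2} with $m_\delta$ in place of $m$, and we can pass to the limit.
\end{proof}

\section{Global regularity}\label{sec:reg}

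The following theorem is our main result. It applies to all weak solutions, however they are obtained.

\begin{theorem}\label{thm:reg}
	Assume \ref{A1}--\ref{A4} and let $t_0>0$. There exists $C>0$, depending only on $\Omega$, $\tau$, $B$, $c_1$, $\ell_\infty$ and $t_0$, such that every weak solution to \eqref{eq:phi}--\eqref{ic} satisfies
	\begin{equation}\label{est:Wp}
		\norm\phi_{W^{2,1}_p(Q_{t,t+1})}\le Cp^3\qquad\text{for all }t\ge t_0\text{ and }p\in[2,\infty).
	\end{equation}
	In particular, $\phi$ and $\nabla\phi$ are continuous on $\Ob\times(0,\infty)$. For $x,y\in\Ob$ and $t,s\ge t_0$ we have $\abs{\nabla\phi(x,t)}\le C$ and
	\begin{equation}\label{est:mod}
		\abs{\nabla\phi(x,t)-\nabla\phi(y,s)}\le Cd\log^3(e+1/d),\qquad d:=\abs{x-y}+\abs{t-s}^{1/2}.
	\end{equation}
	If, in addition, $\phi_0\in\Cc^2(\Ob)$ and $\partial_\n\phi_0=0$, then $\phi\in W^{2,1}_p(Q_T)$ for all finite $p$ and $T$.
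\end{theorem}

\begin{remark}\label{rmk:sharp}
	In no dimension can the right-hand side of \eqref{est:mod} be replaced by $o(d)$, and weak solutions need not be of class $\Cc^2$. Take $F=F_{\rm dq}$ and $A=B=\theta_0=1$, so that $\lambda=-m$. Let $w=w(\abs x)$ be the radial solution of $-\Delta w=w$ with $w(0)=1$, and let $R$ be the first positive zero of $w'$. Then $w$ decreases on $(0,R)$ and $w(R)\ne0$. If $\overline{B_R}\subset\Omega$ and $a>0$ is small, define
	\[
	\phi=-1+a\,(w-w(R))\quad\text{in }B_R,\qquad\phi=-1\quad\text{in }\Omega\setminus B_R.
	\]
	Then $\phi\in W$, $\nu=aw\mathbf 1_{B_R}$ and $\nabla(m(\phi)\nu)-\nu\nabla m(\phi)=m(\phi)\nabla\phi$. Hence $(\phi,0)$ is a stationary weak solution for every $\tau$, and $\Delta\phi$ jumps across $\partial B_R$.
\end{remark}

\begin{remark}
	We comment on the strategy. Formally, \eqref{idea} follows by testing the elliptic equation in \eqref{split} with $\abs\nu^{2r-2}\nu$. For a weak solution, however, $\nu$ is only square integrable, and we do not know that $\int_\Omega m(\phi)\abs{\nabla\nu}^2\dx$ is finite. We therefore truncate $\nu$ and cut off the pure phases. The cut-off produces an error containing $\nabla\nu$, which we remove by a second integration by parts.
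\end{remark}

\subsection{Estimates at a fixed time}

For $\psi\in V$ with $\abs\psi\le1$, we set
\[
\Gamma(\psi)=\frac{\abs{\nabla\psi}^2}{m(\psi)}\quad\text{on }\{\abs\psi<1\},\qquad\Gamma(\psi)=0\quad\text{on }\{\abs\psi=1\}.
\]
We first prove the version of the inequality of \cite{LV} that we need.

\begin{lemma}\label{lem:LV}
	Let $2\le r<\infty$ and $\psi\in W\cap W^{2,r}(\Omega)$, with $\abs\psi\le1$. Then
	\[
	\norm{\Gamma(\psi)}_r\le\frac{2+\sqrt N}{c_1}\,\norm{D^2\psi}_r.
	\]
\end{lemma}

\begin{proof}
	For $\delta>0$ and either choice of sign, let $u=1\pm\psi+\delta$ and $\gamma=\abs{\nabla u}^2/u$. By \eqref{GN}, $\gamma\in L^r(\Omega)$. The field $\gamma^{r-1}\nabla u$ belongs to $W^{1,1}(\Omega)^N$ and has zero normal trace. Its divergence is
	\[
	-(r-1)\gamma^r+\gamma^{r-1}\Big(\Delta u+2(r-1)\frac{D^2u\,\nabla u\cdot\nabla u}{\abs{\nabla u}^2}\Big),
	\]
	understood as zero where $\nabla u=0$. Integrating over $\Omega$, we obtain
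	\[
	(r-1)\int_\Omega\gamma^r\dx\le\big(\sqrt N+2(r-1)\big)\int_\Omega\gamma^{r-1}\abs{D^2\psi}\dx,
	\]
	so $\norm\gamma_r\le(2+\sqrt N)\norm{D^2\psi}_r$ by H\"older's inequality. We let $\delta\searrow0$ by monotone convergence, and conclude by \ref{A2} and the identity $\frac2{1-s^2}=\frac1{1-s}+\frac1{1+s}$.
\end{proof}

Let now $(\phi,\bJ)$ be a weak solution. The derivatives of a Sobolev function vanish a.e.\ on each of its level sets. Hence $\phi_t$, $\nabla\phi$ and $D^2\phi$ vanish a.e.\ on $\{\abs\phi=1\}$, and so does $\nu$. We call a time $t$ \emph{admissible} if $\phi(t)\in W$, $\phi_t(t)\in H$, $\bJ(t)\in H^N$, the identities \eqref{weak1}--\eqref{weak2} hold, and $\nu(t)=0$ a.e.\ on $\{\abs{\phi(t)}=1\}$. Almost every time is admissible.

In the rest of this subsection we fix an admissible time and omit it from the notation. We write $\Gamma=\Gamma(\phi)$. By \eqref{GN} and Lemma \ref{lem:LV}, we have $\nabla\phi\in L^4(\Omega)^N$ and $\Gamma\in L^2(\Omega)$. As a substitute for $\nabla\nu$, we define
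\begin{equation}\label{def:g}
	\bg=\frac{\bJ-A\lambda(\phi)\nabla\phi}{m(\phi)}\quad\text{on }\{\abs\phi<1\},\qquad\bg=0\quad\text{on }\{\abs\phi=1\}.
\end{equation}

\begin{lemma}\label{lem:chain}
	Let $\rho\in\Cc^1_c((-1,1))$ and let $k\in\Cc^1(\R)$ have bounded derivative. Then $\rho(\phi)k(\nu)\in W^{1,4/3}(\Omega)\cap H$ and
	\begin{equation}\label{chain}
		\nabla\big(\rho(\phi)k(\nu)\big)=\rho(\phi)k'(\nu)\bg+\rho'(\phi)k(\nu)\nabla\phi.
	\end{equation}
	In particular, $\rho(\phi)k(\nu)\in V$ whenever $k(\nu)\in L^4(\Omega)$. Moreover,
	\begin{equation}\label{parts}
		\int_\Omega\rho(\phi)k'(\nu)\,\bg\cdot\nabla\phi\dx=-\int_\Omega k(\nu)\big(\rho(\phi)\Delta\phi+\rho'(\phi)\abs{\nabla\phi}^2\big)\dx.
	\end{equation}
	Finally, $\bJ=0$ a.e.\ on $\{\abs\phi=1\}$.
\end{lemma}

\begin{proof}
	Identity \eqref{weak2} says that $m(\phi)\nu\in W^{1,4/3}(\Omega)$, with
	\[
	\nabla(m(\phi)\nu)=\nu m'(\phi)\nabla\phi+\bJ-A\lambda(\phi)\nabla\phi.
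	\]
	On $\{\abs\phi=1\}$ the function $m(\phi)\nu$ vanishes, hence so does its gradient a.e. This gives the last claim.

	Choose $\omega\in\Cc^1_c((-1,1))$ equal to $1$ near the support of $\rho$, and multiply $m(\phi)\nu$ by the bounded function $(\omega/m)(\phi)\in W^{1,4}(\Omega)$. Both terms of Leibniz's formula lie in $L^{4/3}(\Omega)$, so the formula holds and gives
	\[
	\nabla(\omega(\phi)\nu)=\omega(\phi)\bg+\omega'(\phi)\nu\nabla\phi.
	\]
	Since $\rho(\phi)k(\nu)=\rho(\phi)k(\omega(\phi)\nu)$, the chain rule and Leibniz's formula yield \eqref{chain}. The first term on the right of \eqref{chain} is always in $H^N$, and so is the second if $k(\nu)\in L^4(\Omega)$.

	As $\phi\in W$ and $\nabla\phi\in L^4(\Omega)^N$, Green's formula $\int_\Omega\nabla f\cdot\nabla\phi\dx=-\int_\Omega f\Delta\phi\dx$ extends by density to all $f\in W^{1,4/3}(\Omega)\cap H$. Taking $f=\rho(\phi)k(\nu)$, we obtain \eqref{parts}.
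\end{proof}

Next we introduce the cut-offs. Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[
\chi_n(s)=\chi\big(n(1-s^2)\big),\qquad S_n=\{1\le n(1-\phi^2)\le2\}.
\]
Then $\chi_n\in\Cc_c^\infty((-1,1))$, $\chi_n\nearrow1$ on $(-1,1)$, and $\mathbf 1_{S_n}\to0$ at every point. We have $\abs{\chi_n'}\le Cn$ and $\abs{\chi_n''}\le Cn^2$, while $m(\phi)\le2c_2/n$ on $S_n$. Therefore
\begin{equation}\label{cutoff}
	\abs{(m\chi_n')(\phi)}\le C\mathbf 1_{S_n},\qquad
	\Big(\abs{\chi_n'(\phi)}+\abs{(m\chi_n')'(\phi)}\Big)\abs{\nabla\phi}^2\le C\,\Gamma\,\mathbf 1_{S_n},
\end{equation}
with $C$ independent of $n$. We can now prove the key estimate.

\begin{lemma}\label{lem:key}
	At every admissible time,
	\begin{equation}\label{key0}
		\int_\Omega m(\phi)\abs\bg^2\dx\le\frac{\ell_\infty^2}{\tau^2}\norm\Gamma_1.
	\end{equation}
	If $2\le r<\infty$ and $\phi\in W^{2,r}(\Omega)$ at that time, then $\nu\in L^{2r}(\Omega)$ and
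	\begin{equation}\label{key}
		\norm\nu_{2r}^2\le\frac{(2+\sqrt N)\,\ell_\infty^2}{c_1\tau}\;r\,\norm{D^2\phi}_r.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $k\in\Cc^1(\R)$ be bounded and non-decreasing, with bounded derivative and $k(0)=0$. By Lemma \ref{lem:chain}, $\zeta=\chi_n(\phi)k(\nu)$ is allowed in \eqref{elliptic}. On $\{\abs\phi<1\}$ we have $\tau\bJ-B\nabla\phi=\tau m\bg+\ell\nabla\phi$, where here and below $m$, $\ell$ and $\chi_n$ are evaluated at $\phi$. Thus
	\begin{equation}\label{test}
		\int_\Omega\chi_n\Big[\nu k(\nu)+k'(\nu)\big(\tau m\abs\bg^2+\ell\,\nabla\phi\cdot\bg\big)\Big]\dx=R_n,
	\end{equation}
	where
	\[
	R_n=-\tau\int_\Omega m\chi_n'\,k(\nu)\,\bg\cdot\nabla\phi\dx-\int_\Omega\ell\chi_n'\,k(\nu)\abs{\nabla\phi}^2\dx.
	\]
	Let $K(y)=\int_0^yk(z)\,\de z$. We apply \eqref{parts} with $\rho=m\chi_n'$ and with $K$ in place of $k$, and find
	\[
	R_n=\tau\int_\Omega K(\nu)\big(m\chi_n'\Delta\phi+(m\chi_n')'\abs{\nabla\phi}^2\big)\dx-\int_\Omega\ell\chi_n'\,k(\nu)\abs{\nabla\phi}^2\dx.
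	\]
	Since $\abs{K(y)}\le\abs y\sup\abs k$, the bounds \eqref{cutoff} give
	\[
	\abs{R_n}\le C\sup\abs k\int_{S_n}\Big(\abs\nu\,\abs{\Delta\phi}+\abs\nu\,\Gamma+\Gamma\Big)\dx.
	\]
	The integrand is in $L^1(\Omega)$, because $\nu,\Delta\phi,\Gamma\in H$. Hence $R_n\to0$ by dominated convergence.

	In \eqref{test} we use Young's inequality in the form
	\[
	\abs{\ell\,\nabla\phi\cdot\bg}\le\frac\tau2m\abs\bg^2+\frac{\ell_\infty^2}{2\tau}\Gamma,
	\]
	and we let $n\to\infty$ by monotone convergence. As $\nu=0$ a.e.\ on $\{\abs\phi=1\}$, we arrive at
	\begin{equation}\label{renorm}
		\int_\Omega\nu k(\nu)\dx+\frac\tau2\int_\Omega k'(\nu)\,m\abs\bg^2\dx\le\frac{\ell_\infty^2}{2\tau}\int_\Omega k'(\nu)\,\Gamma\dx.
	\end{equation}

	For $M>0$ let $T_M(y)=M\tanh(y/M)$, so that $\abs{T_M(y)}\le\abs y$ and $0<T_M'\le1$. Choosing $k=T_M$ in \eqref{renorm} and letting $M\to\infty$, we get \eqref{key0} by Fatou's lemma. Next choose $k=\abs{T_M}^{2r-2}T_M$. Then $yk(y)\ge\abs{T_M(y)}^{2r}$ and $k'\le(2r-1)\abs{T_M}^{2r-2}$, so \eqref{renorm} and H\"older's inequality give
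	\[
	\norm{T_M(\nu)}_{2r}^{2r}\le\frac{r\,\ell_\infty^2}{\tau}\,\norm{T_M(\nu)}_{2r}^{2r-2}\,\norm\Gamma_r.
	\]
	The norm of $T_M(\nu)$ is finite, so $\norm{T_M(\nu)}_{2r}^2\le r\ell_\infty^2\tau^{-1}\norm\Gamma_r$. Letting $M\to\infty$ and applying Lemma \ref{lem:LV}, we obtain \eqref{key}.
\end{proof}

\subsection{Iteration and proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
	We may assume $t_0\le1$. All constants $C$ below have the dependence stated in the theorem. Fix $t\ge t_0$ and set
	\[
	a_j=t-2^{-j}t_0\quad(j\ge0),\qquad p_j=2^j,\qquad X_j=\norm\phi_{W^{2,1}_{p_j}(Q_{a_j,t+1})}\quad(j\ge1).
	\]

	We first bound $X_1$. Estimate \eqref{key} with $r=2$ applies at every admissible time. Together with $\abs\phi\le1$, it gives
	\begin{equation}\label{sub}
		\norm\nu_2\le C\norm\nu_4\le C\norm{\Delta\phi}_2^{1/2},\qquad\norm{\nabla\phi}_2^2=-(\phi,\Delta\phi)\le C\norm{\Delta\phi}_2.
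	\end{equation}
	We test \eqref{heat} at time $s\in(a_0,t+1)$ by $-(s-a_0)^2\Delta\phi$. By \eqref{sub} and Young's inequality,
	\begin{align*}
		&\frac\tau2\frac{\de}{\de s}\Big((s-a_0)^2\norm{\nabla\phi}_2^2\Big)+B(s-a_0)^2\norm{\Delta\phi}_2^2
		=\tau(s-a_0)\norm{\nabla\phi}_2^2-(s-a_0)^2(\nu,\Delta\phi)\\
		&\qquad\le C(s-a_0)\norm{\Delta\phi}_2+C(s-a_0)^2\norm{\Delta\phi}_2^{3/2}
		\le\frac B2(s-a_0)^2\norm{\Delta\phi}_2^2+C.
	\end{align*}
	After integration in time, this bounds $\Delta\phi$ in $L^2(Q_{a_1,t+1})$. Using \eqref{sub} again and $\tau\phi_t=\nu+B\Delta\phi$, we conclude that $X_1\le C$.

	Suppose now that $X_j<\infty$. Then \eqref{key} holds with $r=p_j$ at almost every time in $(a_j,t+1)$. Raising it to the power $p_j$ and integrating in time, we get
	\begin{equation}\label{double}
		\norm\nu_{L^{p_{j+1}}(Q_{a_j,t+1})}\le C(p_jX_j)^{1/2}.
	\end{equation}
	Let $\xi=\xi(s)$ be affine on $[a_j,a_{j+1}]$, with $\xi(a_j)=0$ and $\xi=1$ on $[a_{j+1},t+1]$. Then $\abs{\xi'}\le p_{j+1}/t_0$ and
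	\[
	\tau(\xi\phi)_t-B\Delta(\xi\phi)=\xi\nu+\tau\xi'\phi.
	\]
	By \eqref{maxreg}, \eqref{double} and $\abs\phi\le1$, it follows that
	\[
	X_{j+1}\le Cp_j\big((p_jX_j)^{1/2}+p_j\big).
	\]
	So all the $X_j$ are finite, and $Y_j=X_j/p_j^3$ satisfies
	\[
	Y_{j+1}\le C\big(Y_j^{1/2}+1\big)\le\tfrac12Y_j+C.
	\]
	Hence $Y_j\le C$ for every $j$. This proves \eqref{est:Wp} for $p=p_j$, and H\"older's inequality gives it for all $p\ge2$.

	The continuity of $\phi$ and $\nabla\phi$ and the bound on $\abs{\nabla\phi}$ follow from \eqref{est:Wp} with $p=2(N+2)$. This also proves \eqref{est:mod} for $d>d_0$. If $0<d\le d_0$, the two points lie in the closure of a cylinder as in \eqref{morrey}, starting at time $\min\{t,s\}$. We choose $p=2(N+2)+\log(1/d)$, for which $d^{-(N+2)/p}\le e^{N+2}$. Then \eqref{morrey} and \eqref{est:Wp} give \eqref{est:mod}.

	Finally, let $\phi_0\in\Cc^2(\Ob)$ with $\partial_\n\phi_0=0$. If $\phi\in W^{2,1}_r(Q_1)$ for some $r\ge2$, then $\nu\in L^{2r}(Q_1)$ by \eqref{key}. Applying \eqref{maxreg} to $\phi-\phi_0$, whose right-hand side is $\nu+B\Delta\phi_0$, we get $\phi\in W^{2,1}_{2r}(Q_1)$. Starting from $r=2$ we reach every finite exponent on $Q_1$, and \eqref{est:Wp} covers later times.
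\end{proof}

\begin{remark}
	Suppose that $\abs{\phi(x_0,t)}=1$ for some $x_0\in\Ob$ and $t\ge t_0$. Then $x_0$ is an extremum point, so $\nabla\phi(x_0,t)=0$; on $\partial\Omega$ this uses $\partial_\n\phi=0$. By \eqref{est:mod},
	\[
	1-\abs{\phi(x,t)}\le C\abs{x-x_0}^2\log^3\big(e+1/\abs{x-x_0}\big).
	\]
	Note also that $F$ enters the constants only through $\ell_\infty$. For $F_{\log}$ the estimates are therefore uniform in the deep-quench limit $\theta\to0$.
\end{remark}

\section{Consequences for the evolution}\label{sec:appl}

\subsection{Energy identity}

Definition \ref{def:weak} contains no condition on the energy. We show that the exact balance holds nonetheless. Set $\bj=\bJ/\sqrt{m(\phi)}$ on $\{\abs\phi<1\}$ and $\bj=0$ elsewhere. By Lemma \ref{lem:chain}, $\bJ=\sqrt{m(\phi)}\,\bj$ almost everywhere.

\begin{theorem}\label{thm:energy}
	Under \ref{A1}--\ref{A4}, every weak solution satisfies
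	\begin{equation}\label{energy}
		\mathcal E(\phi(T))+\int_0^T\big(\tau\norm{\phi_t}_2^2+\norm\bj_2^2\big)\,\de t=\mathcal E(\phi_0)\qquad\text{for all }T\ge0.
	\end{equation}
\end{theorem}

\begin{proof}
	Lemmas \ref{lem:LV} and \ref{lem:key} with $r=2$ show that $\nu,\Gamma^{1/2}\in L^4(Q_T)$. By \eqref{def:g} and \eqref{key0} we have $\norm\bj_2^2\le C\norm\Gamma_1$, so $\bj\in L^2(Q_T)^N$. Define $F_n\in\Cc^2([-1,1])$ by $F_n''=\chi_nF''$, $F_n(0)=F(0)$ and $F_n'(0)=F'(0)$. Then
	\[
	\max_{[-1,1]}\abs{F_n-F}\le\int_{-1}^1(1-\abs s)(1-\chi_n(s))\abs{F''(s)}\,\de s\to0.
	\]
	By Lemma \ref{lem:chain}, at admissible times $\zeta=\chi_n(\phi)\nu+AF_n'(\phi)$ belongs to $V$, and
	\[
	\nabla\zeta=\frac{\chi_n(\phi)}{m(\phi)}\,\bJ+\chi_n'(\phi)\,\nu\nabla\phi.
	\]
	Inserting $\zeta$ in \eqref{weak1}, we obtain
	\[
	\int_\Omega\chi_n(\phi)\big(\nu\phi_t+\abs\bj^2\big)\dx+A\ddt\int_\Omega F_n(\phi)\dx=-\int_\Omega\chi_n'(\phi)\,\nu\,\bJ\cdot\nabla\phi\dx.
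	\]
	By \eqref{cutoff}, the last integrand is bounded by $C\mathbf 1_{S_n}\abs\nu\abs\bj\Gamma^{1/2}$, which tends to zero in $L^1(Q_T)$. We integrate over $(0,T)$ and let $n\to\infty$. Since $\nu=0$ a.e.\ on $\{\abs\phi=1\}$ and $(\nu,\phi_t)=\tau\norm{\phi_t}_2^2+\frac B2\ddt\norm{\nabla\phi}_2^2$, we get \eqref{energy}.
\end{proof}

\subsection{Uniqueness up to the first contact}

For the next result we add the following hypotheses.
\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
	\item\label{B1} $F\in\Cc^3((-1,1))$.
	\item\label{B2} $\phi_0\in\Cc^2(\Ob)$, $\partial_\n\phi_0=0$ and $\norm{\phi_0}_\infty<1$.
\end{enumerate}

\begin{theorem}\label{thm:uniq}
	Assume \ref{A1}--\ref{A4} and \ref{B1}--\ref{B2}. Then the first contact time
	\[
	T_*=\inf\{t>0\mid\norm{\phi(t)}_\infty=1\},\qquad\inf\emptyset:=\infty,
	\]
	is positive and is the same for all weak solutions with datum $\phi_0$. All of them coincide on $[0,T_*)$.
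\end{theorem}

\begin{proof}
	Let $\phi_1,\phi_2$ be two weak solutions, with contact times $T_1,T_2$. By Theorem \ref{thm:reg} they are continuous on $\Ob\times[0,\infty)$, so $T_1,T_2>0$. Fix $T<\min\{T_1,T_2\}$. On $[0,T]$ both solutions take values in a compact subset of $(-1,1)$ and are bounded in $\Cc^{1,1/2}(\Ob)$. We apply Lemma \ref{lem:chain} with $k(y)=y$ and with $\rho=1$ near that compact set. It shows that $\nu_i\in V$ for a.e.\ $t\in(0,T)$, and \eqref{elliptic} becomes
	\[
	(\nu_i,\zeta)+\tau(m(\phi_i)\nabla\nu_i,\nabla\zeta)=-(\ell(\phi_i)\nabla\phi_i,\nabla\zeta)\qquad\forall\zeta\in V.
	\]
	This is a uniformly elliptic conormal problem with H\"older continuous coefficients and data. Schauder's estimates \cite[Chapter 5]{Lieberman} give $\norm{\nabla\nu_i}_\infty\le C$, where from now on $C$ may depend on $T$ and on the two solutions.

	Let $h=\phi_1-\phi_2$. We subtract the two problems and test by $\nu_1-\nu_2$. Since $m$ and $\ell$ are Lipschitz on compact subsets of $(-1,1)$, we get
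	\[
	\norm{\nu_1-\nu_2}_V\le C\norm{(m(\phi_1)-m(\phi_2))\nabla\nu_2}_2+C\norm{\ell(\phi_1)\nabla\phi_1-\ell(\phi_2)\nabla\phi_2}_2\le C\norm h_V.
	\]
	Testing $\tau h_t-B\Delta h=\nu_1-\nu_2$ by $h$ now gives
	\[
	\frac\tau2\ddt\norm h_2^2+B\norm{\nabla h}_2^2\le C\norm h_V\norm h_2\le\frac B2\norm{\nabla h}_2^2+C\norm h_2^2.
	\]
	By Gronwall's lemma, $h=0$ on $[0,T]$. So the two solutions agree up to $\min\{T_1,T_2\}$, and by continuity $T_1=T_2$.
\end{proof}

\subsection{Long-time behaviour}

Let $\mathcal X=\{\psi\in V\mid\abs\psi\le1\text{ a.e.}\}$, with the metric of $V$. Since we do not have uniqueness in general, we use Ball's framework \cite{Ball}. A family of maps $[0,\infty)\to\mathcal X$ is a \emph{generalised semiflow} if it has three properties: every point is the initial value of one of the maps; the family is closed under translation and concatenation; and every sequence of maps with convergent initial values has a subsequence converging pointwise to a member of the family. By \cite[Theorem 3.3]{Ball}, a point dissipative and asymptotically compact generalised semiflow has a global attractor, that is, a compact invariant set attracting all bounded sets.

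\begin{theorem}\label{thm:attr}
	Under \ref{A1}--\ref{A3}, the weak solutions form a generalised semiflow on $\mathcal X$. It has a global attractor, which is bounded in $\Cc^{1,\alpha}(\Ob)$ for every $\alpha<1$.
\end{theorem}

\begin{proof}
	Existence is Theorem \ref{thm:ex}, and Definition \ref{def:weak} is stable under translation and concatenation. Let $\phi_n$ be weak solutions with $\phi_n(0)\to\phi_0$ in $V$. By \eqref{energy}, $\partial_t\phi_n$ and $\bJ_n$ are bounded in $L^2(Q_T)$. By \eqref{sub},
	\[
	B\norm{\Delta\phi_n}_2\le\tau\norm{\partial_t\phi_n}_2+C\norm{\Delta\phi_n}_2^{1/2},
	\]
	so $\phi_n$ is also bounded in $L^2(0,T;W)$. For every $T$, a diagonal subsequence converges weakly in these spaces and strongly in $L^2(0,T;V)\cap\Cc^0([0,T];H)$. Its limit $\phi$ is a weak solution with datum $\phi_0$. By Theorem \ref{thm:reg}, $\phi_n(t)\to\phi(t)$ in $\Cc^1(\Ob)$ for each $t>0$.

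	Again by Theorem \ref{thm:reg}, for $t\ge1$ all weak solutions lie in one set, which is bounded in every $\Cc^{1,\alpha}(\Ob)$ and hence relatively compact in $\mathcal X$. This gives point dissipativity and asymptotic compactness. The attractor is invariant, so it is contained in that set.
\end{proof}

Finally, if $F'$ is singular, as it is for $F_{\log}$, contact with the pure phases is confined to a bounded time interval.

\begin{theorem}\label{thm:sep}
	Assume \ref{A1}--\ref{A4}. Suppose that $F'(s)\to\pm\infty$ as $s\to\pm1$, and that the mean value of $\phi_0$ lies in $(-1,1)$. Then, for every weak solution, there exist $T^*>0$ and $s^*<1$ such that $\norm{\phi(t)}_\infty\le s^*$ for all $t\ge T^*$.
\end{theorem}

\begin{proof}
	Suppose not. By Theorem \ref{thm:reg}, there are $t_n\to\infty$ such that $\phi(t_n)\to\psi$ in $\Cc^1(\Ob)$, with $\norm\psi_\infty=1$. By \eqref{energy}, the norms of $\phi_t$ and $\bJ$ in $L^2(Q_{t_n,t_n+1})$ tend to zero. Hence the translates $\phi(t_n+\cdot)$ converge to the constant function $\psi$, strongly in $\Cc^0([0,1];\Cc^1(\Ob))$ and weakly in $L^2(0,1;W)$. Passing to the limit in \eqref{weak2}, we see that $(\psi,0)$ is a stationary weak solution.

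	The open set $\{x\in\Omega\mid\abs{\psi(x)}<1\}$ is not empty, because $\psi$ is continuous and has the same mean value as $\phi_0$. Let $O$ be one of its connected components. By Lemma \ref{lem:chain} and \eqref{def:g}, in $O$ the function $-B\Delta\psi$ has gradient $-AF''(\psi)\nabla\psi$. So, for some $c\in\R$,
	\[
	-B\Delta\psi+AF'(\psi)=c\qquad\text{a.e.\ in }O.
	\]
	Choose $b\in(0,1)$ such that $AF'\ge c$ on $[b,1)$. The function $\zeta=\mathbf 1_O\,\chi_n(\psi)(\psi-b)_+$ belongs to $V$, since $\chi_n(\psi)$ vanishes near $\partial O\cap\Omega$. We have $B(\nabla\psi,\nabla\zeta)=\int_O(c-AF'(\psi))\zeta\dx\le0$. By \eqref{cutoff}, written for $\psi$, this implies
	\[
	\int_{O\cap\{\psi>b\}}\chi_n(\psi)\abs{\nabla\psi}^2\dx\le C\int_{S_n}\Gamma(\psi)\dx\to0.
	\]
	Thus $(\psi-b)_+$ is constant in $O$, and so $\sup_O\psi<1$. In the same way $\inf_O\psi>-1$. It follows that $O$ is relatively closed in $\Omega$. Hence $O=\Omega$ and $\norm\psi_\infty<1$, a contradiction.
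\end{proof}

\end{document}
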